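\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Symmetric codes and the disjoint repair group property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
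A code of length $N$ has the $t$-disjoint-repair-group property if every symbol is determined by each of $t$ disjoint sets of other symbols. Li and Wootters asked whether the redundancy of such a code obeys any lower bound beyond $\Omega(\sqrt N+t)$. We prove such bounds for linear codes with the symmetries found in the main algebraic constructions, and several of our bounds are tight.

In characteristic $2$, every cyclic code, and more generally every code with a transitive abelian group of symmetries, has redundancy $\Omega(\sqrt{tN})$. Among affine-invariant codes, the lifted Reed--Solomon code is exactly optimal at $t=\sqrt N$, and Reed--Muller codes have the optimal dimension $N^{1-1/c+o(1)}$ at $t=N/\log^cN$. At $t=N^{1-\eta}$, affine-invariant codes need redundancy $N^{1-2^{-\Omega(1/\eta)}}$. If each symbol may also hold up to $N^\eta$ derivatives, they need redundancy $N^{1-O(\eta^2\log(1/\eta))}$, nearly matching multiplicity codes. The question remains open for codes without symmetry.
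\end{abstract}

\section{Introduction}\label{sec:intro}

This paper proves lower bounds on the redundancy of symmetric codes with many disjoint repair groups.

A code $\cC\subseteq\Sigma^N$ has \emph{rate} $R=\frac1N\log_{|\Sigma|}|\cC|$ and \emph{redundancy} $N-RN$. We study how large the redundancy must be when $\cC$ has the following kind of locality.

\begin{definition}
A set $S\subseteq[N]\setminus\{i\}$ is a \emph{repair group} for $i$ if $c|_S$ determines $c_i$ for all $c\in\cC$. The code has the \emph{$t$-disjoint-repair-group property} ($t$-DRGP) if every coordinate has $t$ pairwise disjoint repair groups.
\end{definition}

For small $t$ this property arises in distributed storage and private information retrieval. For $t$ close to $N$ it is a form of local correctability. Li and Wootters~\cite{LW21} used lifted multiplicity codes to obtain redundancy $O(t^{\log_23-1}\sqrt N)$ for $t\le\sqrt N$. They pointed out that the only known lower bounds are $\Omega(\sqrt N)$ and $\Omega(t)$. They asked whether their bound is tight, and whether lifted multiplicity codes can do qualitatively better than multiplicity codes for larger $t$.

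Many of the best constructions are highly symmetric. Difference-set codes are cyclic, and wedge-lifted codes are invariant under translations. Reed--Muller codes, lifted Reed--Solomon codes and multiplicity codes are invariant under all affine maps. We show how much can be achieved with these symmetries. We make no assumption about the shape of the repair groups. Table~\ref{tab:results} summarizes the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
$t$ & Class of codes & This paper & Known codes in the class\\
\hline
$2\le t\le N$ & abelian, char.\ $2$ & $\Omega(\sqrt{tN})$ & $N^{\log_43}$ at $t=\sqrt N$ \cite{GKS13}\\
$\sqrt N$ & affine-invariant, char.\ $2$ & $N^{\log_43}$ & $N^{\log_43}$ \cite{GKS13}\\
$N^{1-\eta}$ & affine-invariant & $N^{1-2^{-\Omega(1/\eta)}}$ & $N^{1-\eta^{O(1/\eta)}}$ \cite{GKS13}\\
$N^{1-\eta}$ & same, with derivatives & $N^{1-O(\eta^2\log(1/\eta))}$ & $N^{1-\Omega(\eta^2)}$ \cite{KSY14,AY19}\\
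\hline
$N/\log^cN$ & affine-invariant & $N^{1-1/c+o(1)}$ & $N^{1-1/c-o(1)}$ (Reed--Muller)\\
\hline
\end{tabular}
\caption{The first four rows give lower bounds on the redundancy. The last row gives an upper bound on the dimension. Here $\eta>0$ is a small constant and $c>1$.}\label{tab:results}
\end{table}

\paragraph{Contributions.}
\begin{enumerate}
\item We prove that linear codes of characteristic $2$ with a transitive abelian symmetry group have redundancy $\Omega(\sqrt{tN})$. To our knowledge this is new even for binary cyclic codes, where it limits one-step majority-logic decoding.

\item We bound the rate of an affine-invariant code in terms of the weight of a single parity check. The bound is exact for weight $\sqrt N$ and has the right exponent for polylogarithmic weight. In particular, no affine-invariant locally correctable code with polylogarithmically many queries has almost-linear length.

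\item We extend the bound to affine-invariant codes whose symbols hold derivatives. At $t=N^{1-\eta}$, derivatives raise the possible saving in the exponent of the redundancy from exponentially small in $1/\eta$ to about $\eta^2$. Lifting, or any other affine-invariant modification with symbols of comparable size, increases this saving by a factor of at most $O(\log(1/\eta))$.
\end{enumerate}

All of our results assume linearity and symmetry. We do not determine the optimal redundancy of arbitrary codes with the $t$-DRGP. The first result concerns codes whose symbols are single field elements, so it does not apply to the bivariate codes of~\cite{LW21} themselves.

\paragraph{Organization.}
The rest of this section reviews earlier work and states the theorems. Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:abelian} treats abelian codes. Section~\ref{sec:growth} proves a growth lemma for spaces of functions, and Section~\ref{sec:bad} uses it to count the monomials that a sparse check excludes. Section~\ref{sec:affine} deduces the bounds for affine-invariant codes.

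\subsection{Background and related work}\label{sec:related}

\subsubsection{Disjoint repair groups}
For linear codes, disjoint repair groups are the orthogonal parity checks of majority-logic decoding~\cite{Mas63}. Constructions for intermediate $t$ appear in \cite{FVY15,AY19,FGW17,LW21,HKLW21,HPPVY21}; see \cite{BGNY26} for recent work on small $t$. The $\Omega(\sqrt N)$ lower bound for linear codes is due to Rao and Vardy~\cite{RV16} and Wootters~\cite{Woo16}. Its proof multiplies two checks coordinatewise, and our proof for abelian codes starts from the same idea.

Bounds of the shape $\sqrt{tN}$ are known under other hypotheses. Li and Wootters~\cite{LW21b} prove one for linear batch codes, which must supply disjoint repair groups for any $t$ requested symbols at once. Bruen and Ott~\cite{BO90} show that the incidence matrix of a projective plane with $N$ points has rank $\Omega(N^{3/4})$ over every field. Their argument uses the fact that the checks are the lines of a geometry.

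\subsubsection{Affine-invariant codes}
Affine-invariant codes go back to Kasami, Lin and Peterson~\cite{KLP67}, and Kaufman and Sudan~\cite{KS08} initiated the study of their locality. Ben-Sasson and Sudan~\cite{BS11} showed that constant locality forces polylogarithmic dimension. Bhattacharyya and Gopi~\cite{BG17} proved related bounds without linearity. These results are aimed at constant locality, and the general bound of Katz and Trevisan~\cite{KT00} is trivial once the locality exceeds $\log N$. We work above that threshold, where there are three benchmark constructions.

\paragraph{Reed--Muller codes.}
The $v$-variate polynomials of degree at most $q-2$ over $\F_q$ sum to zero on every line. They form a code of length $N=q^v$ with $t=(N-1)/(q-1)$ and dimension at least $(q-1)^v/v!$. For $q=\Theta(\log^cN)$ with $c>1$, this is $N^{1-1/c-o(1)}$.

\paragraph{Lifted Reed--Solomon codes.}
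Guo, Kopparty and Sudan~\cite{GKS13} take all functions on $\F_q^v$ that sum to zero on every line, which gives the same $t$. For $v=2$ and $q=p^\ell$, the redundancy is the classical $p$-rank $\binom{p+1}{2}^\ell$ of the affine plane~\cite{AK92}. For $p=2$, fixed $v$ and large $q$, their analysis gives redundancy $N^{1-v^{-O(v)}}$.

\paragraph{Multiplicity codes.}
Kopparty, Saraf and Yekhanin~\cite{KSY14} store at each point of $\F_q^v$ all derivatives of order less than $r$ of a polynomial of degree less than $r(q-1)$. For $r\le q$ the rate is $1-O_v(1/r)$, and there are $\lfloor q/r\rfloor^{v-1}$ disjoint repair groups~\cite{AY19}. Taking $v=\lceil2/\eta\rceil$ and $r\approx q^{\eta/2}$ gives $t\ge N^{1-\eta}$ and redundancy $N^{1-\Omega(\eta^2)}$, with at most $N^{\eta}$ field elements per symbol. Lifted multiplicity codes \cite{Wu15,LW21,HPPVY21} enlarge these codes while keeping the same repair groups.

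\subsection{Our approach}

\subsubsection{Abelian codes}
In characteristic $2$, each codeword defines a bilinear form on the dual code. If the codeword is nonzero at a coordinate with $t$ disjoint repair groups, this form has rank at least $t-1$. We show that in an abelian code some codeword gives a form of small rank. For groups of odd order this is an averaging argument over characters. For $2$-groups we use a correlation inequality for ideals of the group algebra, an analogue of the Harris--Kleitman inequality for down-sets.

\begin{theorem}\label{thm:abelian}
Let $\cC$ be a linear code of length $N$ and dimension $K$ over a field of characteristic $2$. Suppose that $\cC$ is invariant under a transitive abelian group of coordinate permutations and has the $t$-DRGP. Then
\[
(N-K)^2\ \ge\ (t-1)K .
\]
In particular, if $t\le N$, the redundancy is at least $\frac12\sqrt{(t-1)N}$.
\end{theorem}

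\subsubsection{Affine-invariant codes}
Let $N=p^n$ with $p$ prime. A linear code of functions on $\F_N$, with values in a field of characteristic $p$, is \emph{affine-invariant} if it is closed under $c(x)\mapsto c(\alpha x+\beta)$ for all $\alpha\in\F_N^*$ and $\beta\in\F_N$. This includes every linear code on $\F_q^v\cong\F_N$ that is closed under the invertible affine maps of $\F_q^v$. Such a code is spanned by monomials $x^a$, so we must show that a sparse check excludes many exponents $a$.

Suppose the check has weight at most $Q$. We cut the base-$p$ digits of $a$ into windows of about $\log_pQ$ digits. Each window of a random $a$ supplies a space of functions on the support of the check, and we follow the product of these spaces. A linear form of Petridis's inequality~\cite{Pet12} shows that, on average, each window halves the logarithm of the factor by which this product falls short of the whole space.

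\begin{theorem}\label{thm:affine}
Let $\cC$ be an affine-invariant code of length $N=p^n$ and rate $R$ that satisfies a nonzero parity check of weight at most $Q$, where $2\le Q\le N$. Put $w=\lceil\log_pQ\rceil$ and $m=\lfloor n/w\rfloor$.
\begin{enumerate}
\item If $m\ge2$, then $1-R\ge\big(\frac{p+1}{2p}\big)^w$.
\item We have $1-R\ge Q^{-2^{1-m}}$.
\item If $p$ is fixed, $N\to\infty$ and $\log_2N\le Q\le\exp((\log N)^{o(1)})$, then $R\le m^{-(1-o(1))m}$.
\end{enumerate}
\end{theorem}

The theorem applies to every affine-invariant code that is locally correctable with fewer than $Q$ queries. Indeed, without such a check, any $Q$ symbols of a random codeword are independent. For the DRGP it gives the following.

\begin{corollary}\label{cor:affine}
Fix $p$, and let $\cC$ be an affine-invariant code of length $N=p^n$ with the $t$-DRGP.
\begin{enumerate}
\item If $n=2\ell$ and $t\ge\sqrt N$, the redundancy is at least $\binom{p+1}{2}^\ell$.
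\item If $t\ge N^{1-\eta}$ for a fixed $\eta\in(0,1)$, the redundancy is at least $N^{1-\eta2^{2-1/\eta}-o(1)}$.
\item If $t\ge N/(\log_2N)^c$ for a fixed $c>1$, the dimension is at most $N^{1-1/c+o(1)}$.
\end{enumerate}
\end{corollary}

Lifted Reed--Solomon codes attain the first bound exactly. Reed--Muller codes attain the third up to the $o(1)$ term.

\subsubsection{Symbols that hold derivatives}
An affine map acts on derivatives through the chain rule. In a suitable basis, multiplication by $\alpha$ scales the $j$th entry of each symbol by a power $\alpha^{e_j}$, and we call the exponents $e_j$ \emph{weights} (Definition~\ref{def:weights}). The weights are distinct for multiplicity codes and lifted multiplicity codes of order $r\le q$ in two or more variables. An entropy argument finds a block of digits in which the weights are almost determined by their other digits. On that block the code behaves nearly like a scalar code.

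\begin{theorem}\label{thm:deriv}
Let $\cC$ be an affine-invariant code with $s$ distinct weights, of length $N=p^n$ and rate $R$. Suppose that some symbol has a repair group of size less than $Q$, where $2\le Q\le N$, and define $w$ and $m$ as in Theorem~\ref{thm:affine}. Then for every $k\ge1$ with $g=\lfloor m/k\rfloor\ge2$,
\[
1-R\ \ge\ \tfrac13\,s^{-1/g}\,Q^{-2^{1-k}} .
\]
\end{theorem}

\begin{corollary}\label{cor:deriv}
Fix $p$ and a sufficiently small $\eta>0$, and let $N=p^n$ be large. An affine-invariant code of length $N$ with $s\le N^\eta$ distinct weights and the $N^{1-\eta}$-DRGP has redundancy at least $N^{1-O(\eta^2\log(1/\eta))}$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Let $\K$ be an algebraic closure of the field of the code, and let $p$ be its characteristic. Extending scalars to $\K$ preserves dimension, symmetries and repair groups, so we work over $\K$ throughout. The rate of a subspace $\cC\le(\K^s)^N$ is $\dim\cC/(sN)$. In a linear code, a symbol determined by $c|_S$ is a linear function of $c|_S$. For $s=1$, this means that $S$ is a repair group for $i$ exactly when some check in $\cC^\perp$ equals $1$ at $i$ and is supported in $S\cup\{i\}$.

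\subsection{Digits}
For nonnegative integers, write $b\le_pa$ if every base-$p$ digit of $b$ is at most the corresponding digit of $a$. By Lucas's theorem, $\binom ab\not\equiv0\pmod p$ exactly when $b\le_pa$. Every interval $[0,T)$ is a down-set for this order. We use the following inequality~\cite{Har60}.

\begin{proposition}[Harris's inequality]\label{prop:harris}
Let $b$ be uniform in $[0,p^w)$. Two real functions of $b$ that are both increasing or both decreasing for $\le_p$ have nonnegative covariance.
\end{proposition}

\subsection{Affine-invariant codes}
Let $N=p^n$. We identify functions $\F_N\to\K^s$ with polynomials of degree less than $N$ with coefficients in $\K^s$. We write $u_1,\dots,u_s$ for the standard basis of $\K^s$, and we set $0^0=1$.

\begin{definition}\label{def:weights}
A subspace $\cC\le(\K^s)^{\F_N}$ is \emph{affine-invariant with weights} $e_1,\dots,e_s\in[0,N-2]$ if it is closed under
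\[
\big(c_j(x)\big)_{j\le s}\ \longmapsto\ \big(\alpha^{e_j}c_j(\alpha x+\beta)\big)_{j\le s}
\qquad\text{for all }\alpha\in\F_N^*,\ \beta\in\F_N .
\]
For $s=1$ this is ordinary affine invariance.
\end{definition}

\begin{remark}
Let $N=q^v$ with $v\ge2$, and let $r\le q$. In a code of order-$r$ evaluations, the symbol of a polynomial $F$ at $x\in\F_q^v$ is $F(x+Z)$ modulo terms of degree at least $r$ in $Z$. Identify $\F_q^v$ with $\F_N$. Over $\K$ there are linear coordinates $Z_0,\dots,Z_{v-1}$ such that multiplication by $\alpha$ scales $Z_i$ by $\alpha^{q^i}$. The coefficient of $Z^\kappa$ therefore has weight $\sum_i\kappa_iq^i$, and these weights are distinct. So Theorem~\ref{thm:deriv} covers every linear code of order-$r$ evaluations that is closed under invertible affine substitutions. This includes lifted multiplicity codes when the degree condition is imposed on all lines. (For convenience, \cite{LW21} omits one parallel class.)
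\end{remark}

The next lemma is standard~\cite{KLP67,KS08}. The Hasse derivative $D^{(b)}$ is defined by $D^{(b)}x^a=\binom abx^{a-b}$. We say that $x^au_j$ has \emph{weight} $a+e_j\bmod(N-1)$.

\begin{lemma}\label{lem:structure}
Let $\cC$ be affine-invariant with weights $e_1,\dots,e_s$.
\begin{enumerate}
\item $\cC$ is closed under every $D^{(b)}$. In particular, if $x^au_j\in\cC$ and $b\le_pa$, then $x^bu_j\in\cC$.
\item $\cC$ is the direct sum of its intersections with the spans of the vectors $x^au_j$ of each weight.
\item If $s=1$, then $\cC$ is spanned by monomials.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c(x+\beta)=\sum_{b<N}\beta^bD^{(b)}c(x)$, and interpolation in $\beta$ gives the first item. The spans in the second item are the eigenspaces of $\F_N^*$, whose order is prime to $p$. For $s=1$, the only eigenspace of dimension greater than one is $\spn\{1,x^{N-1}\}$. If $\cC$ contains $\lambda+\mu x^{N-1}$ with $\mu\ne0$, then applying $D^{(N-1)}$ shows that it contains $1$, and hence also $x^{N-1}$.
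\end{proof}

\section{The redundancy of abelian codes}\label{sec:abelian}

We write $\langle u,v\rangle=\sum_xu(x)v(x)$. The following lemma handles $p$-groups.

\begin{lemma}\label{lem:corr}
Let $P$ be a finite abelian $p$-group, and let $V,V'\le\K^P$ be invariant under translations. The pairing $\langle\cdot,\cdot\rangle$ on $V\times V'$ has rank at most $\dim V\cdot\dim V'/|P|$.
\end{lemma}
\begin{proof}
Identify $\K^P$ with the group algebra $\Lambda=\K[P]$, so that the invariant subspaces are the ideals. This algebra is local, and its maximal ideal $\mathfrak m$ consists of the functions with sum zero. We first show that any two ideals $I,J$ satisfy
\begin{equation}\label{eq:corr}
\codim(I+J)\ \ge\ \frac{\codim I\cdot\codim J}{|P|}.
\end{equation}
Let $z\in P$ act on $M=(\Lambda/I)\otimes_\K(\Lambda/J)$ by $u\otimes v\mapsto zu\otimes z^{-1}v$. Then
\[
M/\mathfrak mM\ \cong\ (\Lambda/I)\otimes_\Lambda(\Lambda/J)\ \cong\ \Lambda/(I+J).
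\]
By Nakayama's lemma, $M$ is generated as a $\Lambda$-module by $\codim(I+J)$ elements. Hence $\dim M\le|P|\codim(I+J)$, which is \eqref{eq:corr}.

Now take $I=V$ and $J=V'^\perp$, an ideal of codimension $\dim V'$. The rank of the pairing is
\begin{align*}
\dim V-\dim(V\cap J)&=\codim J-\codim(V+J)\\
&\le\dim V'-\frac{(|P|-\dim V)\dim V'}{|P|}=\frac{\dim V\dim V'}{|P|}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
A transitive abelian permutation group acts regularly, so we may index the coordinates by the group itself. Write it as $P\times H$, where $P$ is a $2$-group and $|H|$ is odd. Let $\widehat H$ be the group of the $|H|$ characters $H\to\K^*$, regarded as functions on $P\times H$. The dual code $V=\cC^\perp$ is invariant under translations, so
\[
V=\bigoplus_{\chi\in\widehat H}V_\chi\cdot\chi
\]
for translation-invariant subspaces $V_\chi\le\K^P$. For $\psi\in\widehat H$, define a bilinear form on $V$ by
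\[
B_\psi(u,v)=\sum_xu(x)v(x)\psi(x)^2 .
\]

\emph{The ranks are small on average.} By orthogonality of characters, $B_\psi$ pairs $V_\chi\cdot\chi$ with $V_{\chi'}\cdot\chi'$ only when $\chi\chi'\psi^2=1$. In that case it is $|H|$ times the standard pairing on $V_\chi\times V_{\chi'}$. Since $|H|$ is odd, each pair $(\chi,\chi')$ arises for exactly one $\psi$. Lemma~\ref{lem:corr} gives
\begin{equation}\label{eq:ranksum}
\sum_{\psi\in\widehat H}\rank B_\psi\ \le\ \sum_{\chi,\chi'}\frac{\dim V_\chi\dim V_{\chi'}}{|P|}\ =\ \frac{(N-K)^2}{|P|}.
\end{equation}

\emph{Many characters are codewords.} If $\psi\notin\cC$, then $V_{\psi^{-1}}$ contains a function with nonzero sum. Such a function is a unit of $\K[P]$, so $V_{\psi^{-1}}=\K^P$. This happens for at most $(N-K)/|P|$ characters. Hence at least $K/|P|$ characters lie in $\cC$.

\emph{Each of them gives a large rank.} Let $f_1,\dots,f_t\in V$ be checks given by the repair groups of the identity element. They equal $1$ there, and their supports are otherwise disjoint. So $B_\psi(f_i,f_j)=1$ for $i\ne j$. If $\psi\in\cC$, then, because the characteristic is $2$,
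\[
B_\psi(f_i,f_i)=\langle f_i,\psi\rangle^2=0 .
\]
The Gram matrix of the $f_i$ thus differs from the identity matrix by the all-ones matrix, so $\rank B_\psi\ge t-1$.

Comparing with \eqref{eq:ranksum} yields $(t-1)K\le(N-K)^2$. The last assertion of the theorem follows from this when $K\ge N/4$. Otherwise it follows from $N-K\ge3N/4$.
\end{proof}

\section{Growth of spaces of functions}\label{sec:growth}

Let $S$ be a nonempty finite set, and let $\cA=\K^S$ be the algebra of functions on $S$. For subspaces $U,B\le\cA$, let $UB$ be the span of the pointwise products, and let $B^\sigma$ be the $\sigma$-fold product. The support of a subspace is the union of the supports of its elements. Note that $U\cA=\K^{\supp U}$, and that $\supp(UB)=\supp U$ whenever $1\in B$.

The next lemma is Petridis's inequality~\cite{Pet12}, in the linear form developed by Lecouvey~\cite{Lec14} and by Beck and Lecouvey~\cite{BL18}. We include the proof.

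\begin{lemma}\label{lem:petridis}
Let $Y\ne0$ and $B$ be subspaces of $\cA$, and put $\kappa=\dim(YB)/\dim Y$. Suppose that $\dim(Y'B)\ge\kappa\dim Y'$ for all $Y'\le Y$. Then $\dim(YBC)\le\kappa\dim(YC)$ for every subspace $C$ containing $1$.
\end{lemma}
\begin{proof}
Since $\K$ is infinite and $1\in C$, the space $C$ has a basis $c_1,\dots,c_h$ of nowhere-zero functions. Let $C_i=\spn\{c_1,\dots,c_i\}$ and $Y_i=\{y\in Y:c_iy\in YC_{i-1}\}$. Then
\[
\dim(YC_i)-\dim(YC_{i-1})=\dim Y-\dim Y_i .
\]
Also $YBC_i=YBC_{i-1}+c_iYB$ and $c_iY_iB\le YBC_{i-1}$. Therefore
\[
\dim(YBC_i)-\dim(YBC_{i-1})\le\dim(YB)-\dim(Y_iB)\le\kappa(\dim Y-\dim Y_i).
\]
Summing over $i$ completes the proof.
\end{proof}

The subspace $Y$ in this lemma may have small support. For that reason we measure a space by its densest part.

\begin{definition}
The \emph{density} of a nonzero subspace $U\le\cA$ is
\[
\rho(U)=\max_{0\ne X\le U}\frac{\dim X}{|\supp X|}.
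\]
\end{definition}

We always have $1/|S|\le\rho(U)\le1$.

\begin{lemma}[Growth lemma]\label{lem:growth}
Let $U\ne0$, and let $B$ and $C$ be subspaces containing $1$.
\begin{enumerate}
\item If $BC=\cA$, then $\rho(UB)\,\rho(UC)\ge\rho(U)$.
\item If $B^\sigma=\cA$, then $\rho(UB)\ge\rho(U)^{1-1/\sigma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\le U$ attain $\rho(U)$. Choose $0\ne Y\le X$ to minimize $\kappa=\dim(YB)/\dim Y$. Then $Y$ satisfies the hypothesis of Lemma~\ref{lem:petridis}, and
\begin{equation}\label{eq:kappa}
\rho(UB)\ \ge\ \frac{\dim(XB)}{|\supp X|}\ \ge\ \kappa\,\rho(U).
\end{equation}
If $BC=\cA$, then $|\supp Y|=\dim(YBC)\le\kappa\dim(YC)$. So $\rho(UC)\ge1/\kappa$, and multiplying by \eqref{eq:kappa} proves the first item.

If $B^\sigma=\cA$, repeated use of Lemma~\ref{lem:petridis} gives $|\supp Y|=\dim(YB^\sigma)\le\kappa^\sigma\dim Y$. So $\kappa^\sigma\ge1/\rho(U)$, and \eqref{eq:kappa} proves the second item.
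\end{proof}

\section{Counting bad exponents}\label{sec:bad}

Throughout this section, fix a nonzero function $f:\F_N\to\K$ whose support $S$ has size $|S|\le Q\le p^w$. Let $\cA=\K^S$. For $0\le a<N$, put
\[
U_a=\spn\{x^b|_S:b\le_pa\}\le\cA .
\]

\begin{definition}
The exponent $a$ is \emph{bad for $f$} if $\langle f,u\rangle\ne0$ for some $u\in U_a$.
\end{definition}

If $a$ is bad and $a\le_pa'$, then $a'$ is bad. By Lemma~\ref{lem:structure}, an affine-invariant code that satisfies the check $f$ contains no monomial with a bad exponent.

Each $U_a$ contains $1$. If $a$ and $a'$ add without carries, then $U_aU_{a'}=U_{a+a'}$.

A \emph{window} is a set of $w$ consecutive digit positions $i,\dots,i+w-1$ among $0,\dots,n-1$. The exponents supported on it are $bp^i$ with $0\le b<p^w$. The function $z=x^{p^i}$ is injective on $\F_N$. Hence, for every $T\subseteq S$,
\begin{equation}\label{eq:vandermonde}
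z^0,z^1,\dots,z^{|T|-1}\quad\text{restrict to a basis of }\K^T .
\end{equation}
In particular, $U_{(p^w-1)p^i}=\cA$.

\subsection{A lower bound on the fraction of bad exponents}

\begin{lemma}\label{lem:last}
Fix a window, and fix an exponent $a$ whose digits in that window are zero. Let $a'$ be a uniformly random exponent supported on the window. Then $a+a'$ is bad with probability at least $\rho(U_a)$.
\end{lemma}
\begin{proof}
Let the window start at position $i$, and put $z=x^{p^i}$. Let $X\le U_a$ attain $\rho(U_a)$, and let $T=\supp X$. Since $f$ is nowhere zero on $T$, \eqref{eq:vandermonde} shows that the map
\[
u\longmapsto\big(\langle f,uz^b\rangle\big)_{0\le b<|T|}
\]
is injective on $X$. So at least $\dim X$ of its coordinates are not identically zero on $X$. For each such coordinate $b$, the exponent $a+bp^i$ is bad.

The set of $b\in[0,p^w)$ for which $a+bp^i$ is bad is an up-set, and it has relative size at least $\dim X/|T|$ inside the down-set $[0,|T|)$. By Proposition~\ref{prop:harris}, its relative size in $[0,p^w)$ is at least as large.
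\end{proof}

\begin{proposition}\label{prop:bad}
Let $a$ be a uniformly random exponent supported on $k\ge1$ disjoint windows. Then
\[
\Pr[a\text{ is bad}]\ge Q^{-2^{1-k}} .
\]
If $k=2$, then also $\Pr[a\text{ is bad}]\ge\big(\frac{p+1}{2p}\big)^w$.
\end{proposition}
\begin{proof}
Write $a=a_1+\dots+a_k$, with $a_j$ supported on the $j$th window. Let
\[
\Delta_j=\log\big(1/\rho(U_{a_1+\dots+a_j})\big),
\]
so that $\Delta_0\le\log Q$. Let $\bar a_j$ be obtained from $a_j$ by replacing each digit $d$ in the $j$th window by $p-1-d$. Then $\bar a_j$ has the same distribution as $a_j$, and $U_{a_j}U_{\bar a_j}=\cA$. By the first item of Lemma~\ref{lem:growth}, the values of $\Delta_j$ for $a_j$ and for $\bar a_j$ add up to at most $\Delta_{j-1}$. Thus $\E\Delta_j\le\frac12\E\Delta_{j-1}$. Lemma~\ref{lem:last} and Jensen's inequality now give
\[
\Pr[a\text{ is bad}]\ \ge\ \E\,e^{-\Delta_{k-1}}\ \ge\ e^{-\E\Delta_{k-1}}\ \ge\ Q^{-2^{1-k}} .
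\]

Now let $k=2$, and let the first window start at position $i$. By \eqref{eq:vandermonde}, $\dim U_{a_1}$ is at least the number of $b<|S|$ with $bp^i\le_pa_1$. If $b$ has digits $b_0,\dots,b_{w-1}$, this relation holds with probability $\phi(b)=\prod_h(1-b_h/p)$. The function $\phi$ is decreasing, so Lemma~\ref{lem:last} and Proposition~\ref{prop:harris} give
\[
\Pr[a\text{ is bad}]\ \ge\ \frac{\E\dim U_{a_1}}{|S|}\ \ge\ \frac1{|S|}\sum_{b<|S|}\phi(b)\ \ge\ \frac1{p^w}\sum_{b<p^w}\phi(b)\ =\ \Big(\frac{p+1}{2p}\Big)^w.\qedhere
\]
\end{proof}

\subsection{An upper bound on the fraction of good exponents}

For a sharp bound on small rates we use one more fact: the function attached to a digit is the $p$th power of the function attached to the previous digit. Fix $1\le L\le w$. Call a window \emph{rich} for $a$ if every $L$ cyclically consecutive positions of the window include a nonzero digit of $a$.

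\begin{lemma}\label{lem:rich}
If $a$ is supported on a single window and that window is rich, then $(U_a)^{p^L}=\cA$.
\end{lemma}
\begin{proof}
Let $i_1<\dots<i_h$ be the positions of the nonzero digits, and put $i_{h+1}=i_1+w$. Richness says that $i_{j+1}-i_j\le L$ for all $j$. The space $U_a$ contains $\prod_j\spn\{1,x^{p^{i_j}}\}$. So $(U_a)^{p^L}$ contains $x^{\sum_jd_jp^{i_j}}$ whenever $0\le d_j<p^{i_{j+1}-i_j}$ for all $j$. These exponents are exactly the numbers $bp^{i_1}$ with $b<p^w$, and \eqref{eq:vandermonde} applies.
\end{proof}

\begin{proposition}\label{prop:good}
Let $Q\ge3$ and $j=\lceil p^L\ln\log_2Q\rceil$. If $2j$ disjoint windows are rich for $a$, then $a$ is bad.
\end{proposition}
\begin{proof}
Let $a'$ be the part of $a$ on $j$ of these windows, and let $a''$ be the part on the other $j$. Starting from $\spn\{1\}$, apply Lemma~\ref{lem:rich} and the second item of Lemma~\ref{lem:growth} once for each window of $a'$. This gives
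\[
\log_2\big(1/\rho(U_{a'})\big)\le(1-p^{-L})^j\log_2Q<1 .
\]
So $\rho:=\rho(U_{a'})>1/2$. Let $X\le U_{a'}$ attain this density, and let $T=\supp X$.

The same argument in the algebra $\K^T$ shows that the restriction $U_{a''}|_T$ has density greater than $1/2$. So it has a subspace $Y$, with support $T'\subseteq T$, such that $\dim Y>|T'|/2$.

The elements of $X$ that vanish on $T'$ form a subspace of $U_{a'}$ supported in $T\setminus T'$. By the definition of $\rho$, this subspace has dimension at most $\rho|T\setminus T'|$. Therefore
\[
\dim(X|_{T'})\ \ge\ \rho|T|-\rho|T\setminus T'|\ >\ |T'|/2 .
\]
The form $(u,v)\mapsto\sum_{x\in T'}f(x)u(x)v(x)$ is nondegenerate on $\K^{T'}$, and $\dim(X|_{T'})+\dim Y>|T'|$. So the form is nonzero on some pair $u\in X$, $v\in Y$. Choose $\tilde v\in U_{a''}$ with $\tilde v|_T=v$. Since $u$ vanishes outside $T$, we get $\langle f,u\tilde v\rangle\ne0$. Finally, $u\tilde v\in U_{a'+a''}\le U_a$.
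\end{proof}

\section{The redundancy of affine-invariant codes}\label{sec:affine}

\subsection{Scalar symbols}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $f$ be the check, and let $a$ be uniform in $[0,N)$. By Lemma~\ref{lem:structure}, $\cC$ is spanned by monomials whose exponents are not bad for $f$. Hence $1-R\ge\Pr[a\text{ is bad}]$. Fix $m$ disjoint windows. If the part of $a$ on some of these windows is bad, then $a$ is bad. The first two items therefore follow from Proposition~\ref{prop:bad}, with $k=2$ and $k=m$ respectively.

For the third item, the hypothesis gives $m=(\log N)^{1-o(1)}$ and $w=m^{o(1)}$. Choose $L$ so that
\[
\frac{m}{p\log^2m}<p^L\le\frac m{\log^2m}.
\]
Then $L\ge1$ for large $N$, and $L\le w$ because $p^L\le m\le\log_2N\le Q$. The number $j$ in Proposition~\ref{prop:good} is $o(m)$.

The windows are independent, and each fails to be rich with probability at most $wp^{-L}=m^{-1+o(1)}$. If $a$ is not bad, then more than $m-2j$ windows fail. A union bound gives
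\[
R\ \le\ 2^m\,(wp^{-L})^{m-2j}\ =\ m^{-(1-o(1))m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
One of the $t$ repair groups of a coordinate has size at most $\lfloor(N-1)/t\rfloor$. So there is a nonzero check of weight at most $\lfloor(N-1)/t\rfloor+1$. We apply the corresponding item of Theorem~\ref{thm:affine} in each case.

In the first case take $Q=p^\ell$, so that $w=\ell$ and $m=2$. The redundancy is at least $p^{2\ell}\big(\frac{p+1}{2p}\big)^\ell=\binom{p+1}2^\ell$.

In the second case take $Q=\lfloor N^\eta\rfloor+1$. Then $n/w\to1/\eta$, so $m\ge\lceil1/\eta\rceil-1$ for large $N$, and $2^{1-m}\le2^{2-1/\eta}$.

In the third case take $Q=\lfloor(\log_2N)^c\rfloor+1$. Then $m=(1+o(1))\frac{\log N}{c\log\log N}$, so $m^m=N^{1/c+o(1)}$.
\end{proof}

\subsection{Symbols that hold derivatives}

Let $\cC$ be affine-invariant with weights $e_1,\dots,e_s$. For a set $I$ of digit positions, let $\cC_I$ consist of the codewords in which every exponent is supported on $I$. The next lemma shows that $\cC_I$ fills at least as large a fraction of its ambient space as $\cC$ does.

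\begin{lemma}\label{lem:block}
$\dim\cC\le p^{\,n-|I|}\dim\cC_I$.
\end{lemma}
\begin{proof}
Write each exponent as $b+a$, with $a$ supported on $I$ and $b$ supported outside $I$. For each of the $p^{n-|I|}$ possible values of $b$, let $\cC^{\le b}$ consist of the codewords that involve only exponents $b'+a$ with $b'\le b$ as integers. By Lucas's theorem, $D^{(b)}x^{b'+a}$ equals $x^a$ if $b'=b$ and equals $0$ if $b'<b$. By Lemma~\ref{lem:structure}, $D^{(b)}$ therefore maps $\cC^{\le b}$ into $\cC_I$. Its kernel is the previous term of this filtration of $\cC$. So each step of the filtration adds at most $\dim\cC_I$ to the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
\emph{Choosing a block.} Let $I_1,\dots,I_g$ be disjoint blocks of $kw$ consecutive digit positions. Let $j$ be uniform in $[s]$, and regard $e=e_j$ as a random string of $n$ digits. The weights are distinct, so $e$ has entropy $\log s$. By the chain rule,
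\[
\sum_{h=1}^gH\big(e|_{I_h}\ \big|\ e|_{I_h^{\,c}}\big)\ \le\ \sum_{h=1}^gH\big(e|_{I_h}\ \big|\ e|_{I_1},\dots,e|_{I_{h-1}}\big)\ \le\ \log s .
\]
Fix a block $I$ whose term on the left is at most $\frac1g\log s$. Let $\nu(j)$ be the number of weights that agree with $e_j$ outside $I$. The term for $I$ equals $\E\log\nu(j)$, so
\begin{equation}\label{eq:entropy}
\E\log\nu(j)\le\tfrac1g\log s .
\end{equation}

\emph{The weight spaces are small.} Let $I$ start at position $i$, and put $M=p^{kw}$. Since $g\ge2$, we have $M\le N-1$. Let $\cA_I$ be the span of the $sM$ vectors $x^{bp^i}u_j$ with $0\le b<M$ and $j\in[s]$.

Let $e_j'\in[0,N-2]$ be the residue of $p^{n-i}e_j$ modulo $N-1$. Its digits are those of $e_j$, rotated so that $I$ occupies the lowest positions. The vectors $x^{bp^i}u_j$ and $x^{b'p^i}u_{j'}$ have the same weight exactly when
\[
b+e'_j\equiv b'+e'_{j'}\pmod{N-1}.
\]
Given $b$, $j$ and $j'$, at most one $b'$ satisfies this. If one does, then $e'_j$ and $e'_{j'}$ are at cyclic distance less than $M$.

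Cut $[0,N-2]$ into intervals according to the value of $\lfloor\,\cdot\,/M\rfloor$, and let $\nu_h$ be the number of the $e'_j$ in the $h$th interval. Every interval has at least $M-1$ elements. So two points at cyclic distance less than $M$ lie in equal or cyclically adjacent intervals. Suppose that $e'_j$ lies in the $h$th interval. Then $\nu(j)=\nu_h$, and every weight space of $\cA_I$ that contains a vector $x^{bp^i}u_j$ has dimension at most
\[
d(j):=\nu_{h-1}+\nu_h+\nu_{h+1},
\]
with indices read cyclically. Moreover,
\[
\E\,\frac{d(j)}{\nu(j)}=\frac1s\sum_{h:\,\nu_h>0}(\nu_{h-1}+\nu_h+\nu_{h+1})\le3 .
\]
Jensen's inequality and \eqref{eq:entropy} give $\E\log d(j)\le\log3+\frac1g\log s$. A second use of Jensen's inequality gives
\begin{equation}\label{eq:cluster}
\E\,\frac1{d(j)}\ \ge\ \tfrac13\,s^{-1/g}.
\end{equation}

\emph{Many basis vectors are not codewords.} Some symbol $c(y)$ is a linear function of fewer than $Q$ other symbols. Take the $j$th entry of this relation and apply it to codewords of the form $F(x)u_j$. We obtain a function $f_j$ with $f_j(y)=1$ and support of size at most $Q$, such that $\langle f_j,F\rangle=0$ whenever $Fu_j\in\cC$. By Lemma~\ref{lem:structure}, $x^au_j\notin\cC$ whenever $a$ is bad for $f_j$. The block $I$ consists of $k$ windows. So by Proposition~\ref{prop:bad}, for each $j$ at least $MQ^{-2^{1-k}}$ of the vectors $x^{bp^i}u_j$ lie outside $\cC$.

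\emph{Counting.} By Lemma~\ref{lem:structure}, $\cC_I$ is the direct sum of its intersections with the weight spaces of $\cA_I$. Give each vector $x^{bp^i}u_j\notin\cC$ the charge $1/d(j)$. A weight space receives total charge at most $1$, and it receives positive charge only if it is not contained in $\cC_I$. Hence, by \eqref{eq:cluster},
\[
\dim\cA_I-\dim\cC_I\ \ge\ MQ^{-2^{1-k}}\sum_{j=1}^s\frac1{d(j)}\ \ge\ sM\cdot\tfrac13\,s^{-1/g}Q^{-2^{1-k}} .
\]
Lemma~\ref{lem:block} gives $R\le\dim\cC_I/(sM)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deriv}]
Take $Q=\lfloor N^\eta\rfloor+1$ and $k=\lceil\log_2(1/\eta)\rceil+1$, so that $2^{1-k}\le\eta$. For small $\eta$ and large $N$ we have $g\ge1/(2k\eta)\ge2$. Theorem~\ref{thm:deriv} gives $1-R\ge N^{-(2k+1)\eta^2-o(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclude}

Several questions remain.
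\begin{enumerate}
\item What is the optimal redundancy without symmetry? By Theorem~\ref{thm:abelian}, a binary linear code with redundancy $o(\sqrt{tN})$ cannot have a transitive abelian symmetry group. Does the same hold for translation-invariant codes whose symbols are vectors?

\item At $t=\sqrt N$ in characteristic $2$, we have the exponent $3/4$ for abelian codes and the exact exponent $\log_43$ for affine-invariant codes. Is translation invariance enough for $\log_43$? This would give an asymptotic form of the Hamada--Sachar conjecture (see~\cite{AK92}) for translation planes of even order.

\item At $t=N^{1-\eta}$, the best saving in the exponent for scalar affine-invariant codes lies between $\eta^{O(1/\eta)}$ and $2^{-\Omega(1/\eta)}$. With derivatives it lies between $\Omega(\eta^2)$ and $O(\eta^2\log(1/\eta))$. It would be interesting to close these gaps, and to remove the assumption of distinct weights from Theorem~\ref{thm:deriv}.
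\end{enumerate}

\end{document}
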